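\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\def\R{\mathbb R}
\def\E{\mathrm E}
\def\P{\mathrm P}
\def\Var{\mathrm{Var}}
\def\Cov{\mathrm{Cov}}
\def\UN{\mathbf 1}
\def\N{\mathcal N}
\def\Hd{\mathcal H^d}
\def\BB{\mathbb B}
\def\HH{\mathbb H}
\def\I{\mathcal I}
\def\rate{\mathrm{rate}}
\def\lrate{\underline{\mathrm{rate}}}
\def\eps{\varepsilon}
\def\fin{\hfill$\Box$\medskip}

\begin{document}

\title{The density of the maximum of a Gaussian field on an arbitrary compact set and the exact second order approximation of the tail}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

AMS subject classification: Primary 60G70, Secondary 60G15, 60D05.

\emph{Key words and phrases:} Gaussian fields, Rice formula, density of the maximum, normal bundle, Euler--Poincar\'e characteristic.

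\begin{abstract}
Aza\"{\i}s and Wschebor expressed the density of the maximum of a smooth Gaussian field as a sum of integrals over the faces of a stratified parameter set. We prove a formula that is valid on every compact subset of $\R^d$. It requires only $\mathcal C^2$ paths and non-degeneracy of the value and the gradient at each point.

We then answer their questions on the second order approximation. We compute the exact exponent of the error of the direct method, under a condition that is automatic for constant variance. The Euler characteristic method has the same exponent for sufficiently non-degenerate fields of constant variance. Without this non-degeneracy it can be exponentially more accurate than the direct method, and its exponent may fail to exist.
\end{abstract}

\section{Introduction and notations}

Let $X$ be a real Gaussian field with smooth paths, $S\subset\R^d$ a compact set and $M=\max_{t\in S}X(t)$. The most precise approximations of the law of $M$ come from the tube method \cite{TK}, the expected Euler--Poincar\'e characteristic (EPC) of the excursion set \cite{TTA,AT}, and the Rice method \cite{AW05,AW08}. All three were developed for sets made of smooth faces.

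Our starting point is Theorem 3 of Aza\"{\i}s and Wschebor \cite{AW08}, an implicit formula for the density $p_M$ of $M$. It assumes that $S$ is a union of orientable $\mathcal C^3$ faces of bounded curvature, that the maximizer is unique and that the critical points are non-degenerate (their A1, A4, A5). The last two conditions can now be derived from general results \cite{KP,AAL}. For less regular sets there are asymptotic expansions of the tail \cite{AW14,AP}, but we know of no exact formula.

The formula of \cite{AW08} leads to an upper bound $\overline p$ for $p_M$ (the direct method) and to the EPC approximation $p^E$. For a function $q$ put
$$
\rate(q)=\lim_{x\to+\infty}-2x^{-2}\log|q(x)|
$$
when the limit exists, and write $\lrate(q)$ for the lower limit. Section 5 of \cite{AW08} leaves open whether $\rate(\overline p-p_M)$ and $\rate(p^E-p_M)$ exist, what their values are, and whether they can differ. We obtain three groups of results.\medskip

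{\bf First}, Theorem \ref{exact} gives $p_M$ for {\bf every} compact set $S$. The faces are replaced by one integral over the proximal normal bundle of $S$. This is the object that Hug, Last and Weil \cite{HLW} used to extend the Steiner formula to closed sets. Under the non-degeneracy condition A3 of \cite{AW08} alone, the density is continuous and the formula holds at every level. Continuity was proved for manifolds in \cite{AW05}.\medskip

{\bf Second}, Theorem \ref{direct} computes $\rate(\overline p-p_M)$. The mean is arbitrary and the variance need not be constant. Lower bounds for this rate, or for its EPC analogue, are in \cite{TTA,AW08} for constant variance. For non-constant variance they are in \cite{AW08,Cheng}, with an unspecified constant, and in \cite{KTT}, for finite Karhunen--Lo\`eve expansions.

Exact rates were known in particular cases. These include some stationary processes on an interval (Piterbarg; see \cite{ABW}) and the direct method for isotropic fields with decreasing covariance on convex sets \cite[Theorem 7]{AW08}. A Laplace evaluation for finite expansions is announced in \cite{TTA}. Non-asymptotic second order bounds for the Kostlan--Shub--Smale field appear in \cite{ADD}.\medskip

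{\bf Third}, we compare the two methods. For non-degenerate fields of constant variance, Theorem \ref{epc} shows that the expected EPC eventually exceeds $\P\{M>u\}$, and that the error has the same rate as in the direct method. In particular the bound of Taylor, Takemura and Adler \cite{TTA} is sharp for such fields on closed manifolds. Theorem \ref{counter} shows that without the extra non-degeneracy the two rates can differ, and that the EPC rate need not exist.\medskip

Section 2 proves a Rice formula on the normal bundle, and Section 3 the formula for the density. Section 4 treats the second order approximation. Section 5 contains examples and counterexamples.

\subsection*{Assumptions and notations}

Throughout, $S$ is a non-empty compact subset of $\R^d$. The field $X$ is Gaussian, not necessarily centered, with $\mathcal C^2$ paths on a neighborhood of $S$. After multiplication by a cut-off function, $X$ is a Gaussian element of the separable Banach space $\BB$ of $\mathcal C^2$ functions on $\R^d$ that vanish outside a fixed ball. The norm of $\BB$ is $\|f\|_*=\sup|f|+\sup|f'|+\sup|f''|$.

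We write $j_tf=(f(t),f'(t))$, $r(s,t)=\Cov(X(s),X(t))$ and $r_t=r(\cdot,t)$. The Cameron--Martin space of $X$ is $\HH$, with norm $\|\cdot\|$. The standard normal density is $\varphi$, and $\Hd$ is the $d$-dimensional Hausdorff measure. Conditional laws are those given by Gaussian regression.

The proximal normal cone at $t\in S$ and the normal bundle are
$$
N_t=\{v:\ \exists c\ \ \forall s\in S,\ \langle v,s-t\rangle\le c|s-t|^2\},\qquad
\N=\{z=(t,v):\ t\in S,\ v\in N_t\}.
$$
Each $N_t$ is a convex cone containing $0$. A point $t\in S$ is {\it critical} for $f$ if $f'(t)\in N_t$. By Taylor's formula, every local maximum of $f$ on $S$ is critical.

The following conditions are used only where they are named.
\begin{itemize}
\item[H1:] $j_tX$ is non-degenerate for each $t\in S$. Its density is denoted by $p_t$.
\item[H2:] $(X(s),X(t))$ is non-degenerate for $s\ne t$ in $S$.
\item[H3:] For some $c>0$, $\Var\big(X(s)-X(t)\mid X'(t)\big)\ge c^2|s-t|^4$ for all $s,t\in S$.
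\item[H4:] For $t\in S$, the vector $\big(j_tX,(X''_{ik}(t))_{i\le k}\big)$ is non-degenerate. So is $\big(j_tX,(X(s))_{s\in F}\big)$ whenever $F\subset S\setminus\{t\}$ has at most two points.
\item[G1:] $\Hd\{(t,v)\in\N:|v|\le1\}<\infty$.
\item[G2:] For some $\kappa$, $\langle v,s-t\rangle\le\kappa|v||s-t|^2$ for all $(t,v)\in\N$ and $s\in S$.
\end{itemize}

\subsection*{Some remarks on the hypotheses}

H1 and H2 together are A3 of \cite{AW08}. H4 implies H1 and H2, and also H3 by Taylor's formula and compactness. It holds for stationary fields whose spectral measure has a non-zero absolutely continuous part.

By {\it unit variance} we mean $\Var X(t)=1$ near $S$. In that case H1 and H2 give $1-r(s,t)\asymp|s-t|^2$ on $S$, and they imply H3. Indeed $X(t)$ is independent of $X'(t)$ and has covariance $r(s,t)-1$ with $X(s)-X(t)$.

G2 says that $S$ has positive reach \cite{F59}. It implies that $\N$ is closed, and it implies G1 by the proof of Lemma \ref{geom}. If $S$ satisfies A1 and the condition $\kappa(S)<\infty$ of \cite{AW08}, then G2 holds and $N_t$ is their cone $\widehat{\mathcal C}_{t,j}$ of extended outward derivatives.

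\section{Rice formula on the normal bundle of a compact set}

Let $\N_n$ be the closed set of those $(t,v)\in S\times\R^d$ such that $\langle v,s-t\rangle\le\frac n2|s-t|^2$ for all $s\in S$. Then $\N=\bigcup_n\N_n$. The next lemma uses standard ideas from the theory of monotone maps and normal bundles \cite{AA,HLW}.

\begin{lem}\label{geom}
The set $\N$ is countably $d$-rectifiable, and its non-empty relatively open subsets have positive $\Hd$-measure. At almost every $z=(t,v)\in\N$, which we call {\rm regular}, the approximate tangent space is $T_z=\{(A\alpha,B\alpha):\alpha\in\R^d\}$, where $A,B$ are $d\times d$ matrices with the following properties.
\begin{itemize}
\item[(i)] The columns of $\binom AB$ are orthonormal, $A^TB$ is symmetric, and $\det(B+\theta A)>0$ for large $\theta$.
\item[(ii)] For each $\alpha$ there are $t_\eps\in S$ such that, as $\eps\to0$,
$$t_\eps=t+\eps A\alpha+o(\eps),\qquad \langle v,t_\eps-t\rangle=-\tfrac{\eps^2}2\langle A\alpha,B\alpha\rangle+o(\eps^2).$$
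In particular $A^Tv=0$.
\item[(iii)] If $z'\to z$ inside a fixed $\N_n$, then $\mathrm{dist}(z'-z,T_z)=o(|z'-z|)$.
\item[(iv)] Put
\begin{equation}\label{D}
D_z(f)=\det\big(B-f''(t)A\big).
\end{equation}
Suppose that $f'(t)=v$ and $f(s)\le f(t)-\delta|s-t|^2$ for $s\in S$ near $t$. Then $D_z(f)\ge0$ if $\delta=0$, and $D_z(f)>0$ if $\delta>0$.
\end{itemize}
\end{lem}

The number $D_z(f)$ does not depend on the choice of $A,B$ satisfying (i). We set $D_z=0$ at non-regular points.

\subsubsection*{Proof:}
Fix $n$ and put $\lambda=n+1$ and $y(z)=t+v/\lambda$. For two points of $\N_n$ we have $\langle v-v',t-t'\rangle\ge-n|t-t'|^2$, hence $|t-t'|\le\lambda|y-y'|$. So $z\mapsto y(z)$ is bi-Lipschitz on $\N_n$, which gives rectifiability. Moreover $t$ is the only point of $S$ nearest to $y(z)$.

For any $y\in\R^d$ choose a nearest point $\Pi y\in S$. Then $(\Pi y,\lambda(y-\Pi y))\in\N$, and this point tends to $z\in\N_n$ as $y\to y(z)$. Thus a Lipschitz map sends every neighborhood of $z$ in $\N$ onto a neighborhood of $y(z)$. This proves the assertion on open subsets.

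The point $\Pi y$ is a subgradient at $y$ of the convex function $\psi(y)=\max_{s\in S}(\langle y,s\rangle-|s|^2/2)$. By Alexandrov's theorem \cite{AA}, for almost every $y$ there is a symmetric matrix $P\succeq0$ such that
$$
\Pi(y+\eta)=\Pi y+P\eta+o(|\eta|),\qquad
\psi(y+\eta)=\psi(y)+\langle\Pi y,\eta\rangle+\tfrac12\langle P\eta,\eta\rangle+o(|\eta|^2).
$$
So for almost every $z\in\N_n$ these expansions hold at $y(z)$, and $T_z$ is spanned by the columns of $\binom{P}{\lambda(\mathrm{Id}-P)}$. Call $z$ regular if this is true for every $n$ with $z\in\N_n$. Then (iii) is immediate, and (i) follows by orthonormalization.

Property (ii) is invariant under a change of basis, so we check it for $A=P$, $B=\lambda(\mathrm{Id}-P)$. Take $t_\eps=\Pi(y+\eps\alpha)$ and insert both expansions in the identity
$$
\psi(y+\eps\alpha)-\psi(y)-\eps\langle t,\alpha\rangle=\langle v/\lambda+\eps\alpha,t_\eps-t\rangle-\tfrac12|t_\eps-t|^2.
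$$

For (iv), consider the symmetric matrices $L$ such that $\langle A\alpha,(B+LA)\alpha\rangle>0$ whenever $A\alpha\ne0$. They form a convex set on which $B+LA$ is invertible. By (ii) this set contains $\theta\,\mathrm{Id}$ for large $\theta$. Hence $\det(B+LA)>0$ on it. Again by (ii), the hypothesis on $f$ gives $\langle A\alpha,(B-f''(t)A)\alpha\rangle\ge2\delta|A\alpha|^2$. So the set contains $\theta\,\mathrm{Id}-f''(t)$ for all $\theta>-2\delta$, and (iv) follows.\fin

Rice formulae for the intersection of a random graph with a submanifold are known \cite{St}. We need one for a rectifiable set and a measurable weight. It follows from the area formula.

\begin{prop}\label{rice}
Let $Y$ be a Gaussian element of $\BB$ and $\mathcal O\subset\R^{2d}$ an open set. Let $Z:\mathcal O\times\BB\to\R^d$ be affine in its second argument, with $Z$ and $\partial_zZ$ continuous. Assume that $Z_z:=Z(z,Y)$ is non-degenerate for $z\in\Gamma:=\N\cap\mathcal O$. Then, for every Borel $g\ge0$,
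$$
\E\sum_{z\in\Gamma,\ Z_z=0}g(z,Y)=\int_\Gamma\E\Big(\big|\det(\partial_zZ(z,Y)|_{T_z})\big|\,g(z,Y)\Bigm|Z_z=0\Big)\,p_{Z_z}(0)\,\Hd(dz).
$$
\end{prop}

\subsubsection*{Proof:}
We begin with an identity. Let $Y=Y_0+\beta\eta$, where $\eta$ is a non-degenerate Gaussian vector in $\R^k$ independent of $Y_0$, and $\beta:\R^k\to\BB$ is linear. Let $U:\BB\to\R^k$ be continuous and affine, with $U(f+\beta e)=U(f)+Le$ and $L$ invertible. Put $e_y=L^{-1}(y-U(Y_0))$. Then for every $y$ and every Borel $F\ge0$,
\begin{equation}\label{cond}
\E\big(F(Y)\mid U(Y)=y\big)\,p_{U(Y)}(y)=|\det L|^{-1}\,\E\big(F(Y_0+\beta e_y)\,p_\eta(e_y)\big).
\end{equation}
Indeed, for bounded continuous $F$ both sides are continuous in $y$, and they have the same integral against any test function of $y$. So for each $y$ they define the same measure on $\BB$.

It is enough to prove the proposition near each $z_0\in\Gamma$. Regress $Y$ on $\eta=Z_{z_0}$, so that $Y=Y_0+\beta\eta$. Then $Z(z,Y_0+\beta e)=Z(z,Y_0)+L(z)e$, where $L$ is deterministic and $\mathcal C^1$, with $L(z_0)=\mathrm{Id}$. Restrict $z$ to a neighborhood on which $L$ is invertible.

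The equation $Z_z=0$ now reads $\eta=G(z):=-L(z)^{-1}Z(z,Y_0)$. Put $f_z=Y_0+\beta G(z)$. Differentiating $Z(z,f_z)=0$ gives $G'(z)=-L(z)^{-1}(\partial_zZ)(z,f_z)$. For fixed $Y_0$, the area formula on rectifiable sets \cite[3.2.20]{F69} gives
$$
\int_{\R^d}p_\eta(e)\sum_{z\in\Gamma,\ G(z)=e}g(z,f_z)\,de
=\int_\Gamma\frac{\big|\det\big((\partial_zZ)(z,f_z)|_{T_z}\big)\big|}{|\det L(z)|}\,g(z,f_z)\,p_\eta(G(z))\,\Hd(dz).
$$
Take expectations and apply (\ref{cond}) with $y=0$.\fin

Under H1, for a weight $G=G(z,X)$ we write
$$
\mathcal R_x[G]=\int_\N\E\big(G(z,X)\mid X(t)=x,\ X'(t)=v\big)\,p_t(x,v)\,\Hd(dz),
$$
and $D$ stands for the weight $D_z(X)$. Take $Z(z,f)=v-f'(t)$ in Proposition \ref{rice} and condition on $X(t)$. This gives
\begin{equation}\label{count}
\E\sum_{t\ \mathrm{critical}}g\big((t,X'(t)),X\big)=\int_\R\mathcal R_x\big[|D|\,g\big]\,dx.
\end{equation}
Call a critical point $t$ of $f$ {\it simple} if $z=(t,f'(t))$ is regular and $D_z(f)\ne0$. By (\ref{count}), almost surely all critical points of $X$ are simple.

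\section{The implicit formula for the density of the maximum}

Let $n(t)$ be the number of $s\in S$ such that $X(s)=X(t)$ almost surely. Under H1 these points form a closed discrete set, so $n(t)$ is finite. Under H2 or H3, $n(t)=1$.

\begin{theo}\label{exact}
Let $S$ be any non-empty compact subset of $\R^d$.
\begin{itemize}
\item[(a)] Under H1, $M$ has the density
\begin{equation}\label{densm}
p_M(x)=\int_\N\frac1{n(t)}\,\E\Big(\det\big(B_z-X''(t)A_z\big)\UN_{M\le x}\Bigm|X(t)=x,\ X'(t)=v\Big)\,p_t(x,v)\,\Hd(dz).
\end{equation}
The integrand is non-negative.
\item[(b)] Under H1 and H2, the right-hand side is finite and continuous on $\R$. So the distribution function of $M$ is $\mathcal C^1$, and (\ref{densm}) is its derivative at every $x$.
\end{itemize}
\end{theo}

{\bf Remark.} Suppose that $S$ is a disjoint union of $\mathcal C^2$ manifolds $S_j$ of dimension $j$, with geometric measures $\sigma_j$. The part of $\N$ above $S_j$ lies in the usual normal bundle of $S_j$. On that bundle, when $f'(t)=v$,
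$$D_z(f)\,\Hd(dz)=\det(-f_j''(t))\,\sigma_j(dt)\,dv,$$
where $f_j''$ is the Hessian along $S_j$. Since $M\le x$ forces $v\in N_t$, we may integrate over all $v$ orthogonal to $S_j$. This gives Theorem 3 of \cite{AW08}.\medskip

We use two known facts \cite{KP,Yl}, whose proof is short.

\begin{lem}\label{max}
Let $W$ be a continuous Gaussian field on a compact metric space.
\begin{itemize}
\item[(a)] Almost surely, any two maximizers $s,t$ satisfy $\Var(W(s)-W(t))=0$.
\item[(b)] If the variance of $W$ does not vanish, then $\max W$ has no atom.
\end{itemize}
\end{lem}

\subsubsection*{Proof:}
Let $\zeta$ be the standardization of some non-constant $W(t_0)$. Write $W=Y+\zeta b$, with $b=\Cov(W(\cdot),\zeta)$ and $Y$ independent of $\zeta$. The maximum is a convex function of $\zeta$, and $b(s)$ is a subgradient for each maximizer $s$. Hence $b$ is almost surely constant on the set of maximizers. Letting $t_0$ run over a countable dense set gives (a).

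On a compact neighborhood of $t_0$ where $b>0$, the maximum is strictly increasing in $\zeta$ and so has no atom. A finite cover gives (b).\fin

\subsubsection*{Proof of Theorem \ref{exact}}
(a) By Lemma \ref{max}, almost surely there are exactly $n(t)$ maximizers if $t$ is one of them. They are critical points. So for a Borel set $J$,
$$
\UN_{M\in J}=\sum_{t\ \mathrm{critical}}n(t)^{-1}\UN_{X(t)\in J}\,\UN_{M\le X(t)}.
$$
Apply (\ref{count}). The absolute value can be dropped by Lemma \ref{geom}(iv).\medskip

(b) The maximizer $t^*$ is now almost surely unique. Choose a finite continuous partition of unity on $S$ with small supports. Let $\omega$ be one of its members, $V=\{\omega>0\}$ and $K=\overline V$. As in Lemma \ref{max}, write $X=Y+\zeta b$, where we may assume $b>0$ on $K$. It suffices to show that the measure $J\mapsto\E(\omega(t^*)\UN_{M\in J})$ has a continuous density, equal to $\mathcal R_x[\omega(t)D\UN_{M\le x}]$ for every $x$.

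Put $c_x=\min_K(x-Y)/b$ and $f_x=Y+c_xb$. We have $Y/b=X/b-\zeta$. So by H2 and Lemma \ref{max}(a), for each $x$ the minimum is almost surely attained at a single point $t_x$. The map $x\mapsto c_x$ is the inverse of $c\mapsto\max_K(Y+cb)$. It is bi-Lipschitz, with derivative $1/b(t_x)$ almost everywhere. The change of variable $\zeta=c_x$ shows that our measure has the density
$$
q(x)=\E\Big(\frac{\omega(t_x)\varphi(c_x)}{b(t_x)}\,\UN_{f_x\le x\ \mathrm{on}\ S\setminus V}\Big).
$$
Note that $f_x\le x$ always holds on $K$.

{\it Continuity of $q$.} The integrand is bounded. For fixed $x$ it is almost surely continuous at $x$, except possibly on the event where $t_x\in V$ and $\max_{S\setminus V}f_x=x$. On this event $f_x\le x$ on $S$, with equality at $t_x$ and at some $s\ne t_x$.

If $b(s)>0$, then $(Y-x)/b$ has two maximizers on $S\cap\{b\ge1/k\}$ for some integer $k$. This has probability zero by Lemma \ref{max}(a).

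If $b(s)\le0$, consider on $(S\cap\{b\le0\})\times K$ the field
$$
(s,t)\mapsto b(t)(X(s)-x)-b(s)(X(t)-x)=b(t)(f_x(s)-x)-b(s)(f_x(t)-x).
$$
On our event its maximum is $0$. Its variance is positive by H2, so this has probability zero by Lemma \ref{max}(b). Hence $q$ is continuous.

{\it Identification of $q$.} Fix $x$. When $b(t)>0$ put
$$
\gamma(t)=\frac{x-Y(t)}{b(t)},\qquad Y^t=Y+\gamma(t)b=X+\frac{x-X(t)}{b(t)}\,b,\qquad Z_z=v-(Y^t)'(t).
$$
The vector $Z_z$ is non-degenerate by H1. For $t\in V$, the inequality $Y^t\le x$ holds on $S$ exactly when $t=t_x$ and $f_x\le x$ on $S$. In that case $(Y^t)'(t)\in N_t$. Therefore
$$
q(x)=\E\sum_{z\in\N,\ Z_z=0}\frac{\omega(t)\varphi(\gamma(t))}{b(t)}\,\UN_{Y^t\le x\ \mathrm{on}\ S}.
$$
We have $\gamma'(t)=-(Y^t)'(t)/b(t)$. So at a zero of $Z$, its derivative in the direction $(\dot t,\dot v)$ is
$$\dot v-(Y^t)''(t)\dot t+b'(t)\langle v,\dot t\rangle/b(t).$$
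The last term vanishes on $T_z$ by Lemma \ref{geom}(ii). The Jacobian in Proposition \ref{rice} is thus $|D_z(Y^t)|$.

Finally, (\ref{cond}) with $k=1$ says that
$$\E\big(F(Y^t)\varphi(\gamma(t))/b(t)\big)=\E\big(F(X)\mid X(t)=x\big)\,p_{X(t)}(x).$$
Disintegrate both sides with respect to the gradient at $t$. For bounded continuous $F$ both disintegrations are continuous in $v$, so they agree for every $v$. Proposition \ref{rice} now gives $q(x)=\mathcal R_x[\omega(t)D\UN_{M\le x}]$.\fin

\section{Asymptotics as $x\to+\infty$}

In this section we assume H1, H3 and G1, and $p_M$ is the version (\ref{densm}). The map $(t,v)\mapsto(t,Rv)$ preserves $\N$. Hence
\begin{equation}\label{growth}
\Hd(\N\cap\{|v|\le R\})\le CR^d\qquad(R\ge1).
\end{equation}
So the functions
$$
\overline p(x)=\mathcal R_x[|D|],\qquad p^E(x)=\mathcal R_x[D]
$$
are finite and integrable. By the Remark after Theorem \ref{exact}, they are those of \cite{AW08} when $S$ satisfies A1 and $\kappa(S)<\infty$. Theorem \ref{exact} gives
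\begin{equation}\label{err}
\Delta(x):=\overline p(x)-p_M(x)=\mathcal R_x[|D|\UN_{M>x}],\qquad|p^E(x)-p_M(x)|\le\Delta(x).
\end{equation}

Let $\mathcal G$ be the set of $g\in\HH$ that have a critical point of height $1$ and satisfy $\max_Sg>1$. Put
$$
\I=\inf_{g\in\mathcal G}\|g\|^2\in(0,+\infty].
$$

\begin{theo}\label{direct}
Under H1, H3 and G1, $\ \rate(\overline p-p_M)=\I$. Consequently $\lrate(p^E-p_M)\ge\I$.
\end{theo}

The number $\I$ can be computed from the covariance. For $y\in\R^{d+1}$ let
$$\mathcal P_ty=\big\langle\Cov(X(\cdot),j_tX),\Var(j_tX)^{-1}y\big\rangle.$$
This is the element of $\HH$ of least norm whose jet at $t$ is $y$, and it depends continuously on $t$. It is orthogonal to $\HH_t=\{k\in\HH:j_tk=0\}$. Put
$$
h_z=\mathcal P_t(1,v),\qquad Q(z)=\|h_z\|^2=(1,v)^T\Var(j_tX)^{-1}(1,v),\qquad\sigma_t^2(s)=\Var(X(s)\mid j_tX).
$$
The maximum of $k(s)$ over the unit ball of $\HH_t$ is $\sigma_t(s)$. Therefore
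$$
\I=\inf_{z\in\N,\ s\in S}\Big\{Q(z)+\frac{(1-h_z(s))_+^2}{\sigma_t^2(s)}\Big\}.
$$
When $\sigma_t(s)=0$, the fraction is read as $0$ if $h_z(s)>1$ and as $+\infty$ otherwise.

For a closed submanifold, $\I^{-1/2}$ is the threshold $b_{\rm cri}$ of Kuriki, Takemura and Taylor \cite{KTT}. So under H1 and H3, Theorem \ref{direct} contains the upper bound for the error that they conjectured for infinite Karhunen--Lo\`eve expansions.\medskip

We use three classical facts on a Gaussian element $W$ of a separable Banach space, whose Cameron--Martin space has unit ball $\mathcal U$ (see \cite{Le}).
\begin{itemize}
\item $\mathcal U$ is compact.
\item If $\P\{W\in C\}\ge1/2$, then $\P\{W\notin C+\varrho\,\mathcal U\}\le e^{-\varrho^2/2}$ for $\varrho\ge0$ (Borell).
\item If $O$ is an open neighborhood of a Cameron--Martin vector $k$, then $\P\{W/x\in O\}\ge\exp(-x^2\|k\|^2/2+o(x^2))$.
\end{itemize}

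The residual $W_t=X-\mathcal P_tj_tX$ satisfies $j_tW_t=0$, and its Cameron--Martin space is $\HH_t$. Given $j_tX=(x,xv)$, the field $X/x$ has the law of $f=h_z+W_t/x$. For a Borel set $\mathcal E\subset\BB$ and $x>0$, the change of variable $(t,v)\mapsto(t,xv)$ gives
\begin{equation}\label{scal}
\Delta_{\mathcal E}(x):=\mathcal R_x\big[|D|\UN_{X/x\in\mathcal E}\big]
=x^d\int_\N\E\big(|D_z(f)|\UN_{f\in\mathcal E}\big)\,p_t(x,xv)\,\Hd(dz).
\end{equation}

\begin{lem}\label{upper}
Let $I',\delta>0$. Suppose that $g+e\notin\mathcal E$ whenever $t\in S$ and
$$g\in\HH,\quad\|g\|^2\le I',\quad g(t)=1,\quad g'(t)\in N_t,\qquad j_te=0,\quad\|e\|_*\le\delta.$$
Then $\lrate(\Delta_{\mathcal E})\ge I'$.
\end{lem}

\subsubsection*{Proof:}
Since $\|W_t\|_*\le C\|X\|_*$, there is $C_0$ with $\P\{\|W_t\|_*\le C_0\}\ge1/2$ for all $t$. Let $x\ge\max(1,C_0/\delta)$. Borell's inequality and the hypothesis give
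$$\P\{f\in\mathcal E\}\le\exp\big(-x^2(I'-Q(z))_+/2\big).$$
Fix $0<\theta<\theta'<1$. We have $|D_z(f)|\le C(1+\|f\|_*)^d$ and $p_t(x,xv)\le C\exp(-\theta'x^2Q(z)/2)$. By H\"older's inequality the integrand in (\ref{scal}) is at most
$$
C(1+|v|)^d\,e^{-\theta I'x^2/2}\,e^{-(\theta'-\theta)Q(z)/2}.
$$
Since $Q(z)\ge c'|v|^2$, this is integrable by (\ref{growth}). Let $\theta\to1$.\fin

\begin{lem}\label{lower}
Let $I''>\I$. For a set of $z=(t,v)\in\N$ of positive measure there is $g\in\HH$ with
$$j_tg=(1,v),\qquad\max_Sg>1,\qquad D_z(g)\ne0,\qquad\|g\|^2<I''.$$
\end{lem}

\subsubsection*{Proof:}
We first show that for regular $z$, the polynomial $D_z$ does not vanish identically on $\{g\in\HH:g'(t)=v\}$. Choose $g$ in this affine space so that $K=B-g''(t)A$ has maximal rank. Suppose that $K\alpha=0$ with $\alpha\ne0$. Then $w=A\alpha\ne0$. Since $A^TK$ is symmetric, $K^Tw=0$.

Apply H3 to the points $t_\eps$ of Lemma \ref{geom}(ii) and let $\eps\to0$. This gives $\Var(X''(t)[w,w]\mid X'(t))>0$. So some $k\in\HH$ has $k'(t)=0$ and $\langle w,k''(t)A\alpha\rangle\ne0$. Thus $k''(t)A\alpha$ is outside the range of $K$, and $K-\eps k''(t)A$ has larger rank than $K$ for small $\eps\neq0$. This is a contradiction.

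It follows that, for regular $z$, there are only finitely many $x$ such that $D_z$ vanishes on all of $\{g\in\HH:j_tg=(x,v)\}$. By Fubini's theorem, some $x>0$ is exceptional only for a null set of $z$. By the scaling $(t,v,g)\mapsto(t,v/x,g/x)$, the same is true of $x=1$. So for almost every $z$, the functions with $D_z(g)\ne0$ are dense in $\{g\in\HH:j_tg=(1,v)\}$.

Now take $g_0\in\mathcal G$ with $\|g_0\|^2<I''$ and a critical point $t_0$ of height $1$. For $z\in\N$ near $(t_0,g_0'(t_0))$, the function $g_0+\mathcal P_t((1,v)-j_tg_0)$ has all the required properties except perhaps $D_z\ne0$. For almost every such $z$ a small perturbation gives this one too. The neighborhood has positive measure by Lemma \ref{geom}.\fin

\subsubsection*{Proof of Theorem \ref{direct}}
We have $\Delta=\Delta_{\mathcal E}$ with $\mathcal E=\{f:\max_Sf>1\}$.

Let $0<I'<\I$, and let $g,t$ be as in Lemma \ref{upper}. We claim that
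\begin{equation}\label{quad}
g(s)\le1-c\eps|s-t|^2\qquad(s\in S)
\end{equation}
for some $\eps>0$ that does not depend on $g$ or $t$. Suppose that this fails at $s$. By H3 there is $k\in\HH$ with $\|k\|\le1$, $k'(t)=0$ and $k(s)-k(t)\ge c|s-t|^2$. Then $\tilde g=g+\eps k$ satisfies $\tilde g(s)>\tilde g(t)\ge1-C\eps$. So $\tilde g/\tilde g(t)$ belongs to $\mathcal G$ and has norm at most $(\sqrt{I'}+\eps)/(1-C\eps)$. This is impossible for small $\eps$.

By (\ref{quad}) and Taylor's formula, Lemma \ref{upper} applies with $\delta=c\eps$. Hence $\lrate(\Delta)\ge\I$.

Conversely, let $I''>\I$ and take $z,g$ from Lemma \ref{lower}. On a neighborhood of $g$ in $\BB$, we have $f\in\mathcal E$ and $|D_z(f)|$ is bounded below. Also $g-h_z\in\HH_t$ has squared norm $\|g\|^2-Q(z)$, and $p_t(x,xv)=\exp(-x^2Q(z)/2+O(x))$. So the integrand in (\ref{scal}) is at least $\exp(-x^2\|g\|^2/2+o(x^2))$. By Fatou's lemma, $e^{I''x^2/2}\Delta(x)\to+\infty$. Let $I''\downarrow\I$.\fin

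\begin{cor}\label{unit}
Assume unit variance, H1, H2 and G1. Put $\Lambda_t=\Var X'(t)$ and
$$
\delta_t(s)=\sup\big\{\big\langle\Cov(X(s),X'(t)),\Lambda_t^{-1}v\big\rangle:\ v\in N_t,\ \langle v,\Lambda_t^{-1}v\rangle\le1\big\}.
$$
Then
$$
\rate(\overline p-p_M)=1+\inf_{s,t\in S,\ s\ne t}\ \frac{(1-r(s,t))^2}{\sigma_t^2(s)+\delta_t^2(s)}.
$$
This number exceeds $1$ if and only if $S$ has positive reach.
\end{cor}

\subsubsection*{Proof:}
Here $\|r_t\|=1$ and $j_tr_t=(1,0)$. If $g(t)=1$, then $g=r_t+k$ with $k(t)=0$, that is, $k\perp r_t$. The conditions $g'(t)\in N_t$ and $g(s)>1$ become $k'(t)\in N_t$ and $k(s)>1-r(s,t)$. Among such $k$ with $k'(t)\in N_t$ and $\|k\|\le1$, the supremum of $k(s)$ is $(\sigma_t^2(s)+\delta_t^2(s))^{1/2}$. This gives the formula.

Uniformly on $S$, we have $\sigma_t(s)=O(|s-t|^2)$ and $\Lambda_t^{-1}\Cov(X(s),X'(t))=s-t+O(|s-t|^2)$. So the infimum is positive exactly when G2 holds.\fin

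This replaces the inequality in Theorem 6 of \cite{AW08} by an equality, with no additional hypothesis on the field. For a closed submanifold, $\sigma_t^2(s)+\delta_t^2(s)$ is the variance of $X(s)$ given $X(t)$ and the tangential gradient at $t$. The infimum is then the inverse of the critical variance of \cite{TTA}.\medskip

We turn to the EPC method, whose error contains terms of both signs. For $f$ with finitely many critical points, all simple, put
$$
\chi_u(f)=\sum_{t\ \mathrm{critical},\ f(t)>u}\mathrm{sign}\,D_{(t,f'(t))}(f).
$$
By (\ref{count}), $\int_u^\infty p^E=\E\chi_u(X)$. Morse theory identifies $\chi_u$ with the EPC of the excursion set \cite{Fu,AT}, but we shall not use this. Put
$$
T(u)=\int_u^\infty p^E(x)\,dx-\P\{M>u\}.
$$

\begin{theo}\label{epc}
Assume unit variance, H4 and G2, and that $S$ has more than one point. Then $T(u)>0$ for all large $u$, and
$$
\rate(T)=\lrate(p^E-p_M)=\rate(\overline p-p_M)=\I<\infty.
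$$
\end{theo}

We do not know whether the lower limit in this statement is always a limit.

\subsubsection*{Proof:}
By H4 some $g\in\HH$ has $j_tg=(1,0)$ and $g(s)=2$, so $\I<\infty$. Let
$$\mathcal K=\{h\in\HH:\ \|h\|^2\le\I,\ \max_Sh=1\}.$$
This is a compact subset of $\BB$. We shall show that near $\mathcal K$ the signed count $\chi$ is a number of intervals, so that no cancellation occurs.\medskip

{\it Step 1.} For each $\delta>0$ there is $I'>\I$ with the following property: every $g$ with $\|g\|^2\le I'$ that has a critical point of height $1$ lies within $\delta$ of $\mathcal K$ in $\BB$.

Otherwise, by compactness and because $\N$ is closed, there is $h\in\mathcal G$ with $\|h\|^2\le\I$. Let $t$ be its critical point of height $1$. For small $\eps$, the function $(1-\eps)h+\eps r_t$ belongs to $\mathcal G$ and has smaller norm than $h$. This is impossible.\medskip

{\it Step 2.} Fix $h\in\mathcal K$ and $t_0\in S$ with $h(t_0)=1$, and put $v_0=h'(t_0)$. Call a unit vector $w$ {\it flat} if there are $(t_n,v_n)\to(t_0,v_0)$ in $\N$ and $s_n\to t_0$ in $S$, with $s_n\ne t_n$, such that
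$$
\frac{s_n-t_n}{|s_n-t_n|}\to w,\qquad
\liminf\frac{\langle v_n,s_n-t_n\rangle}{|s_n-t_n|^2}\ge-\frac12h''(t_0)[w,w].
$$
We claim that $h$ has at most two maximizers on $S$, and that up to sign there is at most one flat direction at $t_0$.

If $h=r_{t_0}$, there is no other maximizer. There is no flat direction either, by G2, since $v_0=0$ and $h''(t_0)=-\Lambda_{t_0}$.

So let $h\ne r_{t_0}$, which means $\|h\|>1$. To another maximizer $s$ we attach the functional $L(k)=k(s)-k(t_0)$. To a flat $w$ we attach $L(k)=k''(t_0)[w,w]$. Let $k\in\HH_{t_0}$ satisfy $L(r_{t_0}+k)>0$. For $0<\eps<1$ put
$$g=(1-\eps)h+\eps(r_{t_0}+k).$$
In the first case $g\in\mathcal G$. In the second case, the functions $g_n=g+\mathcal P_{t_n}\big((1,(1-\eps)v_n)-j_{t_n}g\big)$ tend to $g$ in $\HH$, and
$$\liminf\frac{g_n(s_n)-1}{|s_n-t_n|^2}\ge\frac\eps2\,L(r_{t_0}+k)>0.$$
So $g_n\in\mathcal G$ for large $n$. In both cases $\|g\|^2\ge\I\ge\|h\|^2$. Letting $\eps\to0$ gives $\langle h,k\rangle\ge\|h\|^2-1>0$.

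This holds for all $k\in\HH_{t_0}$ with $L(k)$ large, and $L$ is not zero on $\HH_{t_0}$ by H4. Hence, on $\HH_{t_0}$, the functional $\langle h,\cdot\rangle$ is a non-zero multiple of $L$. So all the functionals $L$ are proportional on $\HH_{t_0}$, and H4 gives the claim.\medskip

{\it Step 3.} Let $w$ be the flat direction at $t_0$, or any unit vector if there is none. Fix $\mu>2\kappa|v_0|+|h''(t_0)|$. There is $\eps>0$ such that
\begin{equation}\label{conc}
\langle v,s-t\rangle+\tfrac12\big(h''(t_0)-\mu ww^T\big)[s-t,s-t]\le-2\eps|s-t|^2
\end{equation}
for $(t,v)\in\N$ near $(t_0,v_0)$ and $s\in S$ near $t_0$. Indeed, a sequence of violations with $\eps\to0$ would have a flat limit direction. That direction would be $\pm w$, which G2 and the choice of $\mu$ exclude.

Put $\ell(s)=\langle w,s-t_0\rangle$ and $f^a=f-\frac\mu2(\ell-a)^2$. We choose a small closed ball $V$ centered at $t_0$ and then a small $a_1>0$. We do the same at the other maximizer of $h$, if there is one, with disjoint balls. Finally we choose a small $\eta>0$ and a small open neighborhood $O_h$ of $h$ in $\BB$. This can be done so that, for $f\in O_h$ and $|a|\le a_1$:
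\begin{itemize}
\item[(1)] every critical point $t\in V$ of $f^a$ satisfies $f^a(s)\le f^a(t)-\eps|s-t|^2$ for $s\in S\cap V$;
\item[(2)] $F(a):=\max_{S\cap V}f^a$ is attained in the interior of $V$;
\item[(3)] $F(\pm a_1)<1-\eta$, and $S\cap\{f\ge1-\eta\}$ is covered by the one or two sets $V\cap\{|\ell|<a_1\}$.
\end{itemize}
Property (1) follows from (\ref{conc}) and Taylor's formula. Properties (2) and (3) hold because $t_0$ is the only maximizer of $h$ and of $h^0$ on $S\cap V$, while $h^a<1$ there for $a\ne0$.

So $f^a$ has exactly one critical point $t(a)$ in $V$, and it depends continuously on $a$. Therefore $F$ is $\mathcal C^1$ with
$$F'(a)=\mu\big(\ell(t(a))-a\big).$$
The map $a\mapsto t(a)$ is a bijection from the critical points of $F$ to those of $f$ in $V\cap\{|\ell|<a_1\}$. It preserves heights.

Suppose that $t=t(a_0)$ is a simple critical point of $f$. Put
$$z(a)=\big(t(a),(f^a)'(t(a))\big),\qquad K=B-f''(t)A,\qquad K_\mu=K+\mu ww^TA,$$
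with $A,B$ taken at $z(a_0)$. By (1) and Lemma \ref{geom}(iv), $\det K_\mu>0$. By G2 and Lemma \ref{geom}(iii), $z(a)-z(a_0)=(A\alpha,B\alpha)+o(|\alpha|)$ for some $\alpha=\alpha(a)\to0$. Expanding $(f^a)'(t(a))$ gives $K_\mu\alpha=\mu(a-a_0)w+o(|\alpha|)$. Hence
\begin{equation}\label{Fsec}
F''(a_0)=\mu\big(\mu w^TAK_\mu^{-1}w-1\big)=-\mu\,\frac{\det K}{\det K_\mu}.
\end{equation}
Thus maxima of $F$ have sign $+1$ and minima have sign $-1$. On each interval of $\{F>c\}$ they alternate, beginning and ending with a maximum. We conclude, for $f\in O_h$ with only simple critical points and for $|c-1|\le\eta$:
\begin{equation}\label{interv}
\chi_c(f)\ \mbox{ is the total number of components of the one or two sets }\{F>c\}.
\end{equation}

{\it Step 4.} Let $\nu_u$ be the number of critical points with $u<X(t)<M$. The maximizer is unique and has sign $+1$, so $|\chi_u(X)-\UN_{M>u}|\le\nu_u$. Since $\E\nu_u=\int_u^\infty\Delta$, Theorem \ref{direct} gives $\lrate(T)\ge\I$.

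The open set $O=\bigcup_{h\in\mathcal K}O_h$ contains the $3\delta$-neighborhood of $\mathcal K$ for some $\delta>0$. By (\ref{interv}), $\chi_u(X)\ge\UN_{M>u}$ almost surely on $\{X/u\in O\}$.

Let $\mathcal E=\{f:\mathrm{dist}(f,\mathcal K)>2\delta\}$. By Step 1 and Lemma \ref{upper}, $\lrate(\Delta_{\mathcal E})>\I$. For small $\tau>0$, the conditions $X/u\notin O$ and $u\le x\le(1+\tau)u$ imply $X/x\in\mathcal E$. So there is $I_1>\I$ such that, for large $u$,
\begin{equation}\label{negl}
\E\big(\nu_u\UN_{X/u\notin O}\big)\le\int_u^\infty\Delta_{\mathcal E}+\int_{(1+\tau)u}^\infty\Delta\le e^{-I_1u^2/2}.
\end{equation}

{\it Step 5.} Take $g$ from Lemma \ref{lower}, with $I''\in(\I,I_1)$ close to $\I$. By Step 1, $g$ lies in some $O_h$. By (\ref{Fsec}), one of its functions $F$ has a strict local extremum of height $1$. Also $\max_Sg>1$, so one of them exceeds $1$ somewhere.

Take $c$ slightly above $1$ if the extremum is a minimum, and slightly below $1$ if it is a maximum. Then the sets $\{F>c\}$ have at least two components in all. This is ensured by finitely many strict inequalities, so it persists on an open neighborhood $O'\subset O_h$ of $g$. By (\ref{interv}), $\chi_u(X)\ge2$ almost surely on $\{cX/u\in O'\}$. With (\ref{negl}) we obtain
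$$
T(u)\ge\P\{cX/u\in O'\}-e^{-I_1u^2/2}\ge\exp\Big(-\frac{\|g\|^2u^2}{2c^2}+o(u^2)\Big)-e^{-I_1u^2/2}.
$$
Since $\|g\|^2/c^2$ can be made arbitrarily close to $\I$, we get $T(u)>0$ for large $u$ and $\rate(T)=\I$.

Finally, $\lrate(p^E-p_M)\ge\I$ by Theorem \ref{direct}. A strict inequality would give $\lrate(T)>\I$ on integration.\fin

\section{Examples}

1) Let $S$ be any compact subset of the line, for instance a Cantor set. Let $E$ be the countable set of finite endpoints of the components of $\R\setminus S$. The bundle $\N$ consists of $S\times\{0\}$ and of one or two half-lines above each point of $E$. Under H1 and H2, Theorem \ref{exact} reads
\begin{align*}
p_M(x)={}&\int_S\E\big(|X''(t)|\UN_{M\le x}\mid X(t)=x,X'(t)=0\big)p_t(x,0)\,dt\\
&+\sum_{t\in E}\P\{M\le x\mid X(t)=x\}\,p_{X(t)}(x).
\end{align*}
H2 cannot be dropped from Theorem \ref{exact}(b). With independent standard normal $\xi_1,\xi_2$, the maximum of $\xi_1\cos t+\xi_2\sin t$ on $[0,\pi]$ has a density that jumps at $0$.\medskip

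2) Without H3 the rate of the direct method need not exist, even on $S=[0,1]$ under A1--A5 of \cite{AW08}.

Let $\psi_k\ge0$ be smooth, supported in $(2^{-k},2^{1-k})$, with integral $1$ and $\psi_k\le C2^k$. Let $\Psi_k''=\psi_k$ and $\Psi_k(0)=\Psi_k'(0)=0$. Take independent standard normal $\xi_0,\xi_1,\xi_2$, and put $\eta=\xi_2-\xi_0$, $m_k=2^{5^k}$ and $\eps=1/100$. Define
$$
X(t)=\xi_0+\xi_1t+Y(t),\qquad Y(t)=\eps\sum_{k\ge1}e^{-m_k}(\eta+m_k)\Psi_k(t).
$$
The paths are $\mathcal C^2$. H1 and H2 hold because the coefficients of $\xi_0$ and $\xi_2$ in $X(t)$ add up to $1$. Then A4 and A5 follow from Lemma \ref{max} and (\ref{count}).

On $S$ we have $|Y|,|Y'|\le b:=\eps(1+|\eta|)$. Let $N$ be the number of interior local minima. There are exactly $2N$ critical points other than the maximizer. If $N\ge1$, then $|\xi_1|\le b$, so $|X-\xi_0|\le2b$ on $S$. By the area formula,
$$\varphi(b)\,\Sigma\le\E(N\mid\xi_0,\xi_2)=\int_0^1(Y'')_+\,\varphi(Y')\,dt\le\Sigma,\qquad\Sigma:=\eps\sum_je^{-m_j}(\eta+m_j)_+.$$
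Therefore
$$
\E\big(\varphi(b)\,\Sigma\,\UN_{\xi_0-2b>u}\big)\le\int_u^\infty\Delta\le2\,\E\big(\Sigma\,\UN_{\xi_0+2b>u}\big).
$$

For $u=m_k/4$, keep the $k$-th term of $\Sigma$ and the event $\{1.1u\le\xi_0\le1.1u+1,\ |\xi_2|\le1\}$. The left-hand side is then at least $\exp(-1.3u^2/2)$ for large $k$.

For $u=m_k^2$, the terms $j>k$ contribute $O(\exp(-u^{5/2}/2))$ to the right-hand side. The terms $j\le k$ vanish unless $\eta>-\sqrt u$. Together with $\xi_0+2b>u$, this forces $\xi_0+\xi_2>2u-O(\sqrt u)$. So the right-hand side is at most $\exp(-u^2+o(u^2))$.

Thus $\int_u^\infty\Delta$ has no rate, and so neither does $\Delta$.\medskip

3) Finally we show that the conclusions of Theorem \ref{epc} can fail without H4. Let $\xi=(\xi_0,\xi_1,\xi_2)$ be standard normal in $\R^3$ and
$$
X(t)=\frac{\xi_0+\xi_1t_1+\xi_2t_2}{\sqrt{1+|t|^2}},\qquad t\in\R^2.
$$
This field is centered, has unit variance and satisfies H1 and H2.

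\begin{theo}\label{counter}
Let $0<\rho<\rho_1\le1/20$. There are connected compact sets $S,S'\subset\R^2$ on which $X$ satisfies all the hypotheses of Theorem 6 of \cite{AW08}, and such that:
\begin{itemize}
\item[(a)] On $S$, $\ p^E(x)<p_M(x)$ for all $x>0$, and
$$\rate(\overline p-p_M)=\frac1{\cos^2\rho}<\frac1{\cos^2\rho_1}=\rate(p^E-p_M).$$
\item[(b)] On $S'$, $\ p^E-p_M$ changes sign at arbitrarily large $x$, and $\rate(p^E-p_M)$ does not exist in $[0,+\infty]$.
\end{itemize}
\end{theo}

The idea is to cancel the error caused by a round hole against the error caused by a corner of the parallel sets. The function $\tan\beta-\beta$ that measures the second error appears in the corner correction of Aza\"{\i}s and Pham \cite{AP}. The passage to the sphere is that of the tube method \cite{TK}.

\subsubsection*{Proof:}
Identify the plane with an open hemisphere by central projection. Then $X(t)=\langle\xi,t\rangle$, and all distances below are spherical.

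{\it The set.} Let $\beta:[\rho,\rho_1]\to(1,1.36)$ be smooth with $|\beta'|\le1$. Define $R(s)$ by $R(0)=\rho$ and $R'=\cos\beta(R)$. It reaches $\rho_1$ at some $s=L\le1/4$. Let $\gamma:[0,L]\to\mathcal S^2$ be a unit speed geodesic, and let $O$ be the union of the open caps with centers $\gamma(s)$ and radii $R(s)$. Let $O_0$ be an open cap of radius $\rho$. Place $O$ and $O_0$, with disjoint closures, in the interior of the closed cap of radius $1$ around the pole. The parameter set is this cap with $O$ and $O_0$ removed.

Take $y\in\overline O$ off the great circle of $\gamma$, and put $G(s)=R(s)-\mathrm{dist}(y,\gamma(s))$. Let $\alpha$ be the angle at $\gamma(s)$ between $-\gamma'(s)$ and the direction of $y$. Then $G'=\cos\beta-\cos\alpha$. At a zero of $G'$,
$$
G''=-\beta'\sin\beta\cos\beta-\cot\big(\mathrm{dist}(y,\gamma(s))\big)\sin^2\beta<0,
$$
because $\beta>\pi/4$ and the distance is less than $\pi/4$. So $G$ has a unique maximizer. It is characterized by one of three conditions:
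$$\alpha=\beta(R(s)),\qquad\mbox{or}\quad s=0,\ \alpha\le\beta(\rho),\qquad\mbox{or}\quad s=L,\ \alpha\ge\beta(\rho_1).$$
Consequently the geodesic segments of length $R(s)$ leaving $\gamma(s)$ in these directions fill $\overline O$, meet only on $\gamma$, and end orthogonally on $\partial O$. Each of them has a companion with the same origin. So the normal geodesic from a point of $\partial O$ minimizes the distance to the parameter set up to length $R(s)$, and not beyond.

The curve $\partial O$ is $\mathcal C^1$ and consists of four smooth arcs. Hence the set has positive reach. It satisfies A1, its faces being the interior, the boundary curves and the four junction points. A4 follows from Lemma \ref{max}. A5 follows from Sard's theorem for the normal exponential map of each curve, and in the interior from the fact that the Hessian is $-X(t)$ times the metric.

{\it The errors.} Put $y=\xi/|\xi|$. The critical points of positive height are $y$ itself, if it belongs to the set, and the boundary points whose outward normal geodesic reaches $y$ at a length $\psi<\pi/2$. The height of such a point is $|\xi|\cos\psi$. Its sign is that of $\cos\psi+k\sin\psi$, where $k$ is the geodesic curvature of the boundary. This quantity is also the Jacobian of the normal exponential map.

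Such a point fails to be the maximizer exactly when it lies on $\partial O$ and $\psi>R(s)$, or on $\partial O_0$ and $\psi>\rho$. Let $\mathcal A(\theta)$ be the integral of the Jacobian over these parts of the normals, restricted to $\psi<\theta$. The direction $y$ is uniform and independent of $|\xi|$. So the area formula gives
$$T(u)=\frac1{4\pi}\int_0^{\pi/2}\mathcal A'(\theta)\,\P\{|\xi|\cos\theta>u\}\,d\theta\qquad(u>0).$$
Both $p^E$ and $p_M$ are continuous, so for all $x>0$,
\begin{equation}\label{lap}
p^E(x)-p_M(x)=\frac{x^2}{2\pi}\int_0^{\pi/2}\mathcal A'(\theta)\,\varphi\Big(\frac x{\cos\theta}\Big)\frac{d\theta}{\cos^3\theta}.
\end{equation}

The same formula gives $\Delta$ if the Jacobian is replaced by its absolute value. The function that then replaces $\mathcal A'$ is bounded and vanishes for $\theta<\rho$. For $\theta>\rho$ it is at least $2\pi\sin(\theta-\rho)$, which is the contribution of $O_0$. So $\rate(\Delta)=1/\cos^2\rho$.

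We now compute $\mathcal A$. On each of the two sides of $O$, parametrized by $R$, the Jacobian is
$$\tan\beta\,\cos(\psi-R)-\beta'\sin(\psi-R).$$
On a circular arc of radius $R$ it is $-\sin(\psi-R)$ per unit angle. The two circular arcs of $\partial O$ have angles $2\beta(\rho)$ and $2\pi-2\beta(\rho_1)$, and $\partial O_0$ has angle $2\pi$. With $C(R)=(1-\cos(\theta-R))\UN_{R<\theta}$, we obtain
\begin{align*}
\mathcal A(\theta)&=-2\int_\rho^{\rho_1}\big(C'\tan\beta+\beta'C\big)\,dR-\big(2\beta(\rho)+2\pi\big)C(\rho)-\big(2\pi-2\beta(\rho_1)\big)C(\rho_1)\\
&=-2\int_\rho^{\rho_1}\omega\,C'\,dR-4\pi C(\rho_1),\qquad\mbox{where }\ \omega=\tan\beta-\beta-\pi.
\end{align*}
The second line is an integration by parts. Hence
\begin{equation}\label{Aprime}
\mathcal A'(\theta)=2\int_\rho^{\rho_1}\omega(R)\cos(\theta-R)\UN_{R<\theta}\,dR-4\pi\sin(\theta-\rho_1)\UN_{\theta>\rho_1}.
\end{equation}

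(a) Take for $\beta$ the constant root $1.3518\ldots$ of $\tan\beta-\beta=\pi$. Then $\omega=0$. So $\mathcal A'$ vanishes on $[0,\rho_1]$ and is negative afterwards, and (\ref{lap}) gives the result.

(b) Take non-zero smooth functions $\omega_k\ge0$, supported in disjoint intervals of $(\rho,\rho_1)$ that decrease to $\rho$. Define $\beta$ by $\omega=\sum_k(-1)^k\eps_k\omega_k$. If the $\eps_k>0$ are small enough, $\beta$ satisfies our conditions.

By (\ref{lap}) and (\ref{Aprime}), $p^E-p_M=-q_0+\sum_k(-1)^k\eps_kq_k$. The functions $q_k$ are positive and do not depend on the $\eps_j$. We have $\rate(q_0)=1/\cos^2\rho_1$, and $\rate(q_k)=1/\cos^2(\min\mathrm{supp}\,\omega_k)$ for $k\ge1$. These rates are strictly decreasing.

Choose $\eps_k$ and $x_k$ alternately. Given $\eps_1,\dots,\eps_k$, take $x_k>k$ so large that $\eps_kq_k(x_k)$ exceeds both $\exp(-x_k^2/(2\cos^2\rho_1))$ and four times the sum of the absolute values of the earlier terms at $x_k$. Then require the later $\eps_j$ to be so small that their terms add up at $x_k$ to less than $\eps_kq_k(x_k)/4$ in absolute value.

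It follows that $(-1)^k(p^E-p_M)(x_k)\ge\frac12\exp(-x_k^2/(2\cos^2\rho_1))$. So the lower limit of $-2x^{-2}\log|p^E-p_M|$ is finite. Its upper limit is $+\infty$, because $p^E-p_M$ vanishes between $x_k$ and $x_{k+1}$.\fin

\end{document}
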